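\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sx}{\mathsf{x}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Bi-Lipschitz embeddings between self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng--Wen--Xiong--Xi (2011) proved that a strongly separated self-similar set has a bi-Lipschitz copy in every self-similar set of larger dimension. We find the sharp threshold in the corresponding problem for Bedford--McMullen carpets. To a uniformly disconnected carpet $E$ and an arbitrary carpet $F$ we attach a number $\kappa$, built from nested power sums of digit counts. There is a bi-Lipschitz embedding of $E$ into $F$ if $\kappa<1$, and none if $\kappa>1$. A nearly Lipschitz embedding exists if and only if $\kappa\le1$. When the two grids are not in resonance, $\kappa$ is the Assouad dimension of $E$ divided by the Hausdorff dimension of $F$. When they have the same eccentricity, $\kappa$ is given by a two-parameter family of dimensions that interpolates between the Hausdorff, box and Assouad dimensions. We also treat sponges and sofic sets.
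\end{abstract}

\maketitle

\section{Introduction}

\subsection{Embeddings and dimension}

A bi-Lipschitz embedding cannot send a set into one of smaller dimension. For regular enough Cantor sets this is essentially the only obstruction. In this paper we determine the obstructions for Bedford--McMullen carpets, the basic examples of sets that are self-affine but not self-similar.

We first fix the terminology. Euclidean spaces carry the maximum norm. For $\gamma>0$, a map $f:X\to Y$ is a \textbf{$\boldsymbol\gamma$-embedding} if there is $C\ge1$ with
\[
C^{-1}|x-y|^\gamma\le|f(x)-f(y)|\le C|x-y|^\gamma\qquad(x,y\in X).
\]
Thus a $1$-embedding is a bi-Lipschitz embedding. We write $\gamma(X,Y)$ for the infimum of the $\gamma$ for which a $\gamma$-embedding exists. Adapting a notion of Falconer--Marsh \cite{FM}, we say that $X$ has a \textbf{nearly Lipschitz embedding} into $Y$ if for every $\alpha<1$ there is an injection $X\to Y$ that is $\alpha$-H\"older and has an $\alpha$-H\"older inverse.

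An \textbf{$\boldsymbol r$-chain} is a finite sequence of points with consecutive distances at most $r$. A set $X$ is \textbf{uniformly disconnected} if there is $A\ge1$ such that, for every $r>0$, every $r$-chain in $X$ has diameter at most $Ar$; see \cite{DS}. The Hausdorff, box and Assouad dimensions are denoted by $\dim_H$, $\dim_B$ and $\dim_A$.

\subsection{Background}

Mattila--Saaranen \cite{MS} proved that an Ahlfors regular set of dimension $s<1$ has a bi-Lipschitz copy in every Ahlfors regular set of dimension greater than $s$. Deng--Wen--Xiong--Xi \cite{DWXX} showed that a strongly separated self-similar set has such a copy in every self-similar set of larger dimension. They also showed that, for two strongly separated self-similar sets of equal dimension, embeddability is the same as bi-Lipschitz equivalence. L\"u--Lou--Wen--Xi \cite{LLWX} extended the theory to homogeneous sets, in which balls of equal radius have comparable size.

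Carpets are not homogeneous in general. Let $2\le m<n$ be integers, and let $D\subset\{0,\dots,m-1\}\times\{0,\dots,n-1\}$ have at least two elements. The set
\[
E=\left\{\sum_{k\ge1}\Big(\frac{i_k}{m^k},\frac{j_k}{n^k}\Big)\ \middle|\ (i_k,j_k)\in D\right\}
\]
is a \textbf{Bedford--McMullen carpet} on the $m\times n$ grid. We call $\lambda_E=\log n/\log m$ its \textbf{eccentricity}. Let $N_1,\dots,N_M$ be the numbers of digits in the non-empty columns of $D$. Bedford \cite{Bedford}, McMullen \cite{McMullen} and Mackay \cite{Mackay} showed that
\begin{gather*}
\dim_HE=\log_m\sum_jN_j^{1/\lambda_E},\qquad
\dim_BE=\log_mM+\log_n\frac{\#D}{M},\\
\dim_AE=\log_mM+\log_n\max_jN_j.
\end{gather*}
These three numbers are distinct unless all $N_j$ are equal. The carpet is uniformly disconnected whenever it has an empty column and no full column \cite{Mackay}.

\subsection{Known results on maps between carpets}

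The Lipschitz geometry of carpets has mostly been studied through bijections. Rao--Yang--Zhang \cite{RYZ} proved that the multifractal spectrum of the uniform Bernoulli measure is a bi-Lipschitz invariant of totally disconnected carpets on a common grid. Banaji--Kolossv\'ary \cite{BK} computed the intermediate dimensions of all carpets. They used them to remove both hypotheses and to bound H\"older distortion, and they asked for an explicit criterion for bi-Lipschitz equivalence \cite[Question 2.8]{BK}. Algom--Hochman \cite{AH} studied embeddings of a carpet into itself by similarities.

For bi-Lipschitz embeddings, necessary conditions come from the monotonicity of the three dimensions above, of the intermediate dimensions, and of the Assouad spectrum, which was computed by Fraser--Yu \cite{FY}. To our knowledge no criterion was known. Example \ref{ex:resonance} shows that all of these conditions together are not sufficient.

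\subsection{The embedding criterion}

Here we state the result for carpets. The general setting is in Section \ref{sec:main}. Put
\[
\varphi_E(a)=\log_m\sum_jN_j^{a/\lambda_E}\qquad(a\ge0).
\]
For $0\le a<1<a'$, let
\[
\dim_{a,a'}E=\frac{(a'-1)\varphi_E(a)+(1-a)\varphi_E(a')}{a'-a}.
\]
This is the height at $1$ of a chord of the convex function $\varphi_E$. It tends to $\dim_HE$ as $a\to1$, it equals $\dim_BE$ at $(0,\lambda_E)$, and $\dim_{0,a'}E\to\dim_AE$ as $a'\to\infty$.

\begin{theorem}\label{thm:carpets}
Let $E$ and $F$ be carpets, with $E$ uniformly disconnected. Define $\kappa$ as follows.
\begin{enumerate}
\item If $\lambda_E$ is not an integer power of $\lambda_F$, let $\kappa=\dim_AE/\dim_HF$.
\item If $\lambda_E=\lambda_F$, let
\[
\kappa=\sup_{0\le a<1<a'}\frac{\dim_{a,a'}E}{\dim_{a,a'}F}.
\]
\item If $\lambda_E=\lambda_F^{\,\nu}$ for an integer $\nu\ge2$, let
\[
\kappa=\sup_{(b_k)}\frac{\sum_kb_k\,\varphi_E(b_{k+\nu}/b_k)}{\sum_kb_k\,\varphi_F(b_{k+1}/b_k)}.
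\]
The supremum is over non-zero, finitely supported sequences $(b_k)_{k\in\mathbb Z}$ of non-negative numbers. Terms with $b_k=0$ are defined by continuity.
\end{enumerate}
Then there is a $\gamma$-embedding of $E$ into $F$ for every $\gamma>\kappa$, and there is none for $\gamma<\kappa$.
\end{theorem}

\begin{corollary}\label{cor:carpets}
In this setting, $E$ has a bi-Lipschitz embedding into $F$ if $\kappa<1$ and has none if $\kappa>1$. It has a nearly Lipschitz embedding into $F$ if and only if $\kappa\le1$.
\end{corollary}

Both statements follow from Theorems \ref{thm:main} and \ref{thm:evaluation}. We do not decide whether an exactly bi-Lipschitz embedding exists when $\kappa=1$. Already for self-similar sets, that case is the equivalence problem, whose answer involves arithmetic conditions \cite{DWXX,FM}.

The proof rests on one feature of carpets. A column that is chosen at scale $e^{-s}$ determines how many rows are available at scale $e^{-\lambda s}$. One can branch widely now, or use only the fullest columns and branch widely later. To obtain obstructions, we give a weight to each of finitely many scales and maximize the weighted sum of the entropies gained there. The maximum is expressed by nested power sums. To construct embeddings, we must choose columns of $F$ without knowing how $E$ will branch at smaller scales. A separation argument shows that, if no weight gives an obstruction, a solution exists when the future is known. A greedy rule then does at least as well without that knowledge (Lemma \ref{lem:rule}).

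\begin{example}\label{ex:resonance}
Let $F$ be a carpet on the $6\times36$ grid with column counts $(1,1,1,4,5)$. Let $E$ and $E'$ have column counts $(4,16)$ on the $6\times36$ and $6\times40$ grids, respectively. We have
\[
\varphi_E(a)-(a-1)\log_62=\log_6(2+2\cdot2^a),\qquad\varphi_F(a)=\log_6(3+2^a+5^{a/2}).
\]
The second function exceeds the first by at least some $c>0$ on $[0,\infty)$. Subtracting a multiple of $a-1$ does not change the height of a chord at $1$. Hence $\dim_{a,a'}F\ge\dim_{a,a'}E+c$. These dimensions are bounded, so $\kappa<1$, and $E$ has a bi-Lipschitz embedding into $F$.

The carpet $E'$ is thinner than $E$, but it falls under case (1), and
\[
\dim_BE'=1.011\ldots<\dim_HF=1.104\ldots<\dim_AE'=1.138\ldots<\dim_BF=1.142\ldots.
\]
The middle inequality shows that $E'$ has no bi-Lipschitz embedding into $F$. The outer ones show that every intermediate dimension, and every value of the Assouad spectrum, is smaller for $E'$ than for $F$.
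\end{example}

\begin{example}
On the $5\times25$ grid, let $E$ have column counts $(1,1,9,9)$ and let $F$ have column counts $(4,4,4,10)$. The Hausdorff, box and Assouad dimensions of $E$ are smaller than those of $F$. However, $\sum_jN_j^2$ is $164$ for $E$ and $148$ for $F$. Thus $\dim_{0,4}E>\dim_{0,4}F$, and $E$ has no bi-Lipschitz embedding into $F$.
\end{example}

Nested power sums of digit counts go back to McMullen \cite{McMullen} and Kenyon--Peres \cite{KP}. Their relation to weighted sums of entropies is the subject of \cite{FH,Tsukamoto,Alibabaei}. Scales in geometric progression also play a central role in \cite{KP} and \cite{BK}.

\section{Weighted dimension}\label{sec:main}

Let $2\le m_1<\dots<m_d$ be integers, and let $D\subset\prod_{i=1}^d\{0,\dots,m_i-1\}$ have at least two elements. For $\omega=(\omega_k)_{k\ge1}\in D^{\mathbb N}$, with $\omega_k=(\omega_{k,1},\dots,\omega_{k,d})$, set
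\[
\Pi(\omega)=\Big(\sum_{k\ge1}\omega_{k,i}\,m_i^{-k}\Big)_{i=1}^d.
\]
The set $E=\Pi(D^{\mathbb N})$ is the \textbf{sponge} with bases $(m_i)$ and digit set $D$. A carpet is a sponge with $d=2$. Let $D_i$ be the projection of $D$ to the first $i$ coordinates, and let $D_0$ be a single point.

Given $\boldsymbol t\in[0,\infty)^d$, put $c_i=t_i/\log m_i$. Let $Z_d=1$ on $D_d$, and define
\[
Z_{i-1}(u)=\Bigg(\sum_{v\in D_i,\ v\text{ extends }u}Z_i(v)^{1/c_i}\Bigg)^{c_i}\qquad(u\in D_{i-1}).
\]
When $c_i=0$, the right-hand side means the maximum of the $Z_i(v)$. We set $\psi_E(\boldsymbol t)=\log Z_0$. For a carpet, $\psi_E(1,a)=\varphi_E(a)$.

\begin{definition}
A \textbf{weight} is a non-zero function $b:(0,\infty)\to[0,\infty)$ with finite support. We write $\|b\|=\sum_sb(s)$. The \textbf{weighted dimension} of $E$ is
\[
\cD_E(b)=\sum_{x>0}\psi_E\big(b(x\log m_1),\dots,b(x\log m_d)\big),
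\]
which is a finite sum. For two sponges $E$ and $F$, let
\[
\kappa(E,F)=\sup_b\frac{\cD_E(b)}{\cD_F(b)}.
\]
\end{definition}

From now on $F$ is a sponge with bases $n_1<\dots<n_{d'}$ and digit set $D'$. Put $\lambda_i=\log n_i/\log n_1$, and let $\Gamma_F$ be the multiplicative group generated by the $\lambda_i$. We call the pair $(E,F)$ \textbf{non-resonant} if $\log m_j/\log m_i\notin\Gamma_F$ for all $i<j$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $E$ and $F$ be sponges.
\begin{enumerate}
\item If there is a $\gamma$-embedding of $E$ into $F$, then $\kappa(E,F)\le\gamma$. If $E$ has a nearly Lipschitz embedding into $F$, then $\kappa(E,F)\le1$.
\item Suppose that $F$ is a carpet or that $(E,F)$ is non-resonant. If $\gamma>\kappa(E,F)$, then every uniformly disconnected subset of $E$ has a $\gamma$-embedding into $F$.
\end{enumerate}
In particular, $\gamma(E,F)=\kappa(E,F)$ if $E$ is uniformly disconnected and the hypothesis of \textup{(2)} holds.
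\end{theorem}

We make no claim about the converse of (1) for resonant pairs with $d'\ge3$. The next theorem evaluates $\kappa$.

\begin{theorem}\label{thm:evaluation}
\leavevmode
\begin{enumerate}
\item If $(E,F)$ is non-resonant, then $\kappa(E,F)=\dim_AE/\dim_HF$.
\item If $E$ and $F$ are carpets with $\lambda_E=\lambda_F$, then
\[
\kappa(E,F)=\sup_{0\le a<1<a'}\dim_{a,a'}E/\dim_{a,a'}F.
\]
\item Let $F$ be a carpet. Let $\kappa_K$ be the maximum of $\cD_E(b)/\cD_F(b)$ over weights supported in $\{1,\lambda_F,\dots,\lambda_F^{K-1}\}$. Then $\kappa_K\le\kappa(E,F)\le(1+1/K)\kappa_K$.
\end{enumerate}
\end{theorem}

Part (3) gives the formula in Theorem \ref{thm:carpets}(3). It also shows that $\kappa$ can be computed to any precision by a finite-dimensional maximization.

\section{Preparation}

\subsection{Basic properties}

Let $\cP(D)$ be the set of probability vectors on $D$, and let $H$ denote Shannon entropy. If $(\xi_1,\dots,\xi_d)$ has law $p\in\cP(D)$, put
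\[
h_i(p)=H(\xi_i\mid\xi_1,\dots,\xi_{i-1}).
\]
The function $h_i$ is non-negative, continuous and concave. It depends only on the marginal of $p$ on $D_i$. We use the same symbol for $D'$.

The next identity is known for decreasing $c_i$; see \cite{KP} and, for general chains of factor maps, \cite[Sections 4 and 5]{Alibabaei}. We need it for arbitrary $c_i\ge0$, and the same computation applies.

\begin{lemma}\label{lem:variational}
We have $\displaystyle\psi_E(\boldsymbol t)=\max_{p\in\cP(D)}\sum_{i=1}^d\frac{t_i\,h_i(p)}{\log m_i}$.
\end{lemma}

\begin{proof}
For $c\ge0$ and finitely many $z_v>0$, the maximum of $cH(q)+\sum_vq_v\log z_v$ over probability vectors $q$ is $\log(\sum_vz_v^{1/c})^c$. A vector $p$ is specified by the conditional laws of $\xi_i$ given $\xi_1,\dots,\xi_{i-1}$, and these can be chosen independently. Maximize over them in the order $i=d,d-1,\dots,1$.
\end{proof}

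Consequently $\psi_E$ is non-decreasing, positively homogeneous, subadditive and Lipschitz. Let $\boldsymbol e_1,\dots,\boldsymbol e_d$ be the standard basis. The formulas of Kenyon--Peres \cite[Theorem 1.2]{KP} and Fraser--Howroyd \cite{FHo} read
\begin{equation}\label{eq:dims}
\dim_HE=\psi_E(1,\dots,1),\qquad\dim_AE=\sum_{i=1}^d\psi_E(\boldsymbol e_i).
\end{equation}
It follows that
\begin{equation}\label{eq:bounds}
0<\|b\|\dim_HE\le\cD_E(b)\le\|b\|\dim_AE.
\end{equation}
For the lower bound, use in every term of $\cD_E(b)$ a vector $p$ that attains $\psi_E(1,\dots,1)$. For the upper bound, use subadditivity. Note also that $\cD_E$ is subadditive in $b$, and is unchanged when $b(s)$ is replaced by $b(cs)$ with $c>0$. In particular,
\begin{equation}\label{eq:DF}
\cD_F(b)=\sum_{s>0}\psi_F\big(b(\lambda_1s),\dots,b(\lambda_{d'}s)\big).
\end{equation}

\subsection{Evaluation of $\kappa$}

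\begin{proof}[Proof of Theorem \ref{thm:evaluation}]
(1) The upper bound follows from \eqref{eq:bounds}. For the lower bound, let $b$ be the indicator of a finite set $\Phi\subset\Gamma_F$. For each $x$, at most one of the numbers $x\log m_i$ lies in $\Gamma_F$. Hence $\cD_E(b)=\#\Phi\cdot\dim_AE$ by \eqref{eq:dims}.

Let $\Phi^\circ=\{s\mid\lambda_is\in\Phi\text{ for all }i\}$, a subset of $\Phi$. Applying subadditivity to the terms of \eqref{eq:DF} with $s\notin\Phi^\circ$, we get
\[
\cD_F(b)\le\#\Phi^\circ\cdot\dim_HF+(\#\Phi-\#\Phi^\circ)\dim_AF.
\]
The group $\Gamma_F$ is free abelian of finite rank. Taking $\Phi$ to be a large cube in it makes $\#\Phi^\circ/\#\Phi$ arbitrarily close to $1$.

(2) Let $\lambda=\lambda_E=\lambda_F$, and let $\kappa'$ be the supremum in the statement. Given $a<1<a'$, set $b(\lambda^k)=a^k$ for $k>0$, $b(\lambda^k)=(a')^k$ for $k\le0$, and $b=0$ elsewhere. By homogeneity,
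\[
\sum_k\psi_E\big(b(\lambda^k),b(\lambda^{k+1})\big)=\frac{\varphi_E(a)}{1-a}+\frac{\varphi_E(a')}{a'-1}=\|b\|\dim_{a,a'}E,
\]
and likewise for $F$. Truncating $b$ to finite supports gives $\kappa(E,F)\ge\kappa'$.

Conversely, put $\Theta=\varphi_E-\kappa'\varphi_F$. The definition of $\kappa'$ gives
\[
\frac{\Theta(a')}{a'-1}\le\frac{\Theta(a)}{a-1}\qquad(0\le a<1<a').
\]
Choose a real number $u$ between the supremum of the left side and the infimum of the right side. Then $\Theta(a)\le u(a-1)$ for all $a\ge0$. By homogeneity and continuity,
\[
\psi_E(t_1,t_2)-\kappa'\psi_F(t_1,t_2)\le u(t_2-t_1)\qquad(t_1,t_2\ge0).
\]
Substitute $(b(s),b(\lambda s))$ and sum over $s$. The right side sums to $0$, so $\cD_E(b)\le\kappa'\cD_F(b)$.

(3) Let $\lambda=\lambda_F$. For each residue $j$ modulo $K$, the strings $S=\{s,\lambda s,\dots,\lambda^{K-1}s\}$ with $\lfloor\log_\lambda s\rfloor\equiv j$ partition $(0,\infty)$. Subadditivity and dilation invariance give
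\[
\cD_E(b)\le\sum_S\cD_E(b\mathbf 1_S)\le\kappa_K\sum_S\cD_F(b\mathbf 1_S).
\]
The last sum is obtained from \eqref{eq:DF} by replacing $\psi_F(b(s),b(\lambda s))$ with $\psi_F(b(s),0)+\psi_F(0,b(\lambda s))$ whenever $s$ and $\lambda s$ lie in different strings. This at most doubles the term. For each $s$ it happens for exactly one $j$. Averaging over $j$ gives $\cD_E(b)\le(1+1/K)\kappa_K\cD_F(b)$.
\end{proof}

\subsection{Types}

The \textbf{type} $p_w$ of a word $w$ is the empirical distribution of its letters. We use two standard estimates; see \cite[Chapter 11]{CT}. The second is a form of the approximation by systems with uniform fibres used in \cite{FJS}.

\begin{lemma}\label{lem:types}
Let $L\ge2$ and $1\le i\le d$.
\begin{enumerate}
\item For each $w'\in D_{i-1}^L$, the sum of $e^{-Lh_i(p_w)}$ over the words $w\in D_i^L$ that project to $w'$ is at most $(L+1)^{\#D}$.
\item For each $q\in\cP(D)$ there is a non-empty set $W(q)\subset D^L$ whose projections $W_i(q)\subset D_i^L$ have the following property. Each word of $W_{i-1}(q)$ is the projection of $\exp(Lh_i(q)+O(\log L))$ words of $W_i(q)$. The implied constant depends only on $D$.
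\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are at most $(L+1)^{\#D}$ types. Fix a type $p$, and extend the letters of $w'$ independently according to the conditional laws of $p$. Each extension of type $p$ has probability $e^{-Lh_i(p)}$. So the words of this type contribute at most $1$.

(2) Choose a type $q'$ with denominator $L$ whose entries are within $1/L$ of those of $q$. Let $W(q)$ consist of all words of type $q'$. Then $W_i(q)$ is the set of all words whose type is the marginal of $q'$ on $D_i$. By Stirling's formula, $\log\#W_i(q)=L(h_1(q)+\dots+h_i(q))+O(\log L)$. Permutations of positions act transitively on $W_{i-1}(q)$, so all fibres have $\#W_i(q)/\#W_{i-1}(q)$ elements.
\end{proof}

\section{Proof of $\kappa(E,F)\le\gamma(E,F)$}

In this section we prove Theorem \ref{thm:main}(1) by expressing $\cD_E$ in terms of the metric of $E$. Random points are assumed to take finitely many values. For a random point $\sx$ and $s>0$, let $H(\sx,s)$ be the entropy of the cube containing $\sx$ in the grid of side $e^{-s}$. For a weight $b$ and $\delta,R>0$, put
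\[
\cH_R(\sx)=\sum_t\frac{b(t)}{t}\Big(H\big(\sx,(1+\delta)Rt\big)-H(\sx,Rt)\Big).
\]

\begin{proposition}\label{prop:metric}
Fix a sponge $E$ and a weight $b$. If $\delta$ is small enough, then
\[
\sup_{\sx}\cH_R(\sx)=\delta R\,\cD_E(b)+O(1)\qquad(R\to\infty),
\]
where $\sx$ ranges over random points of $E$.
\end{proposition}

\begin{proof}
Write $\ell_i=\log m_i$ and $\sx=\Pi(\omega)$, where $\omega$ is a random sequence with finitely many values. Let $p_k$ be the law of $\omega_k$, and let $\xi_s$ be the list of the $\omega_{k,i}$ with $k\ell_i\le s$. This list determines a closed grid box that contains $\sx$ and whose sides lie between $e^{-s}$ and $m_de^{-s}$. Such a box meets boundedly many cubes of side $e^{-s}$, and each cube meets boundedly many boxes. Hence $H(\sx,s)=H(\xi_s)+O(1)$, uniformly in $\omega$ and $s$.

Order the pairs $(k,i)$ by the value of $k\ell_i$, breaking ties arbitrarily. The pair $(k,i')$ precedes $(k,i)$ exactly when $i'<i$. The chain rule for entropy gives
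\begin{equation}\label{eq:chain}
H(\xi_{s'})-H(\xi_s)\le\sum_{(k,i):\ s<k\ell_i\le s'}h_i(p_k)\qquad(s<s'),
\end{equation}
with equality if the $\omega_k$ are independent.

Let $\Lambda=\{t/\ell_i\mid b(t)>0,\ 1\le i\le d\}$. For $x\in\Lambda$, let $J(x)$ be the set of integers in $(Rx,(1+\delta)Rx]$. Apply \eqref{eq:chain} and substitute $t=x\ell_i$ to obtain
\begin{equation}\label{eq:windows}
\cH_R(\sx)\le\sum_{x\in\Lambda}\frac1x\sum_{k\in J(x)}\sum_{i=1}^d\frac{b(x\ell_i)\,h_i(p_k)}{\ell_i}+O(1).
\end{equation}
By Lemma \ref{lem:variational}, the innermost sum is at most $\psi_E((b(x\ell_i))_i)$. Since $\#J(x)=\delta Rx+O(1)$, the upper bound follows.

For small $\delta$, the sets $J(x)$ with $x\in\Lambda$ are disjoint for all $R$. Take the $\omega_k$ to be independent. For $k\in J(x)$, let $p_k$ attain $\psi_E((b(x\ell_i))_i)$, and let all other digits be deterministic. Then \eqref{eq:windows} is an equality up to $O(1)$, and the lower bound follows.
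\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
Fix $b$, and fix $\delta$ for which Proposition \ref{prop:metric} holds for both $E$ and $F$. Suppose that $0<\alpha\le\beta$ and that $f:E\to F$ satisfies
\[
C^{-1}|x-y|^\beta\le|f(x)-f(y)|\le C|x-y|^\alpha.
\]
The image of a cube of side $e^{-s}$ meets boundedly many cubes of side $e^{-\alpha s}$. The preimage of a cube of side $e^{-\beta s}$ meets boundedly many cubes of side $e^{-s}$. Therefore
\[
H(f(\sx),\alpha s)-O(1)\le H(\sx,s)\le H(f(\sx),\beta s)+O(1).
\]
Also $H(f(\sx),\beta s)\le H(f(\sx),\alpha s)+d'(\beta-\alpha)s+O(1)$. It follows that
\[
\cH_R(\sx)\le\cH_{\alpha R}(f(\sx))+d'(\beta-\alpha)(1+\delta)R\|b\|+O(1),
\]
uniformly in $\sx$. Take the supremum over $\sx$, divide by $\delta R$, and let $R\to\infty$:
\[
\cD_E(b)\le\alpha\,\cD_F(b)+d'(\beta-\alpha)(1+\delta^{-1})\|b\|.
\]
The choice $\alpha=\beta=\gamma$ proves the first assertion. For the second, take $\beta=1/\alpha$ and let $\alpha\to1$. This is allowed because $\delta$ does not depend on $f$.
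\end{proof}

\section{Proof of $\gamma(E,F)\le\kappa(E,F)$}

We now prove Theorem \ref{thm:main}(2). Fix $\gamma>\kappa=\kappa(E,F)$ and a non-empty uniformly disconnected set $X\subset E$ with constant $A$. Put
\[
\tau_i=\gamma\log m_i,\qquad\sigma_i=\log n_i,\qquad\vep=(1-\kappa/\gamma)\dim_HF>0.
\]
By \eqref{eq:bounds}, every weight satisfies
\begin{equation}\label{eq:slack}
\gamma^{-1}\cD_E(b)+\vep\|b\|\le\cD_F(b).
\end{equation}
We think of $s$ as time. Time $s$ corresponds to the scale $e^{-s/\gamma}$ in $X$ and to the scale $e^{-s}$ in $F$.

\subsection{Choosing the digit frequencies in $F$}

A \textbf{demand} is a step function $g:(0,S]\to[0,\infty)$ such that
\[
\sum_sb(s)g(s)\le\gamma^{-1}\cD_E(b)
\]
for every weight $b$ supported in $(0,S]$. Demands will describe the rate at which $X$ branches.

\begin{lemma}\label{lem:rule}
One can assign to each demand $g$ on $(0,S]$ a step function $q_g:(0,S]\to\cP(D')$ so that the following hold.
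\begin{enumerate}
\item If $g'$ is the restriction of $g$ to $(0,S']$, then $q_{g'}$ is the restriction of $q_g$.
\item For $1<s\le S$,
\[
\sum_{i=1}^{d'}\frac{h_i(q_g(s/\lambda_i))}{\sigma_i}\ge g(s)+\vep.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $(E,F)$ is non-resonant. Take $b$ to be the indicator of one point. By \eqref{eq:bounds} and Theorem \ref{thm:evaluation}(1), we have $g(s)\le\gamma^{-1}\dim_AE=\dim_HF-\vep$. So we can let $q_g$ be a fixed vector attaining $\psi_F(1,\dots,1)$.

Now let $F$ be a carpet. Put $\lambda=\lambda_2$, $u=h_1/\sigma_1$ and $v=h_2/\sigma_2$. For $s\le1$, let $q_g(s)$ be a fixed maximizer of $v$ on $\cP(D')$. Continue on the intervals $(1,\lambda],(\lambda,\lambda^2],\dots$ in turn, letting $q_g(s)$ maximize $v(p)$ subject to
\begin{equation}\label{eq:greedy}
u(p)\ge g(s)+\vep-v(q_g(s/\lambda)).
\end{equation}
We fix in advance one maximizer for each value of the right side for which the constraint can be met. Provided it can always be met, $q_g$ is a step function that satisfies (1) and (2).

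To check this, fix $s\in(1,S]$. Write $s_k=\lambda^ks_0$, where $s_0\in(1,\lambda]$ and $s_K=s$. Let $\mathcal C$ be the set of $(y_0,\dots,y_K)\in\mathbb R^{K+1}$ for which there are $p_{-1},\dots,p_K\in\cP(D')$ with
\[
y_k\le u(p_k)+v(p_{k-1})\qquad(0\le k\le K).
\]
The set $\mathcal C$ is closed by compactness. It is convex because $u$ and $v$ are concave.

We claim that $(g(s_k)+\vep)_k\in\mathcal C$. Otherwise a linear functional $(b_0,\dots,b_K)$ separates this point strictly from $\mathcal C$. Its coefficients are non-negative, because $\mathcal C$ is stable under decreasing any coordinate. Put $b_{-1}=b_{K+1}=0$, and let $b$ be the weight supported on the points $s_k$ with $b(s_k)=b_k$. By Lemma \ref{lem:variational} and \eqref{eq:DF},
\[
\sum_{k=0}^Kb_k\big(g(s_k)+\vep\big)>\sum_{k=-1}^K\max_p\big(b_ku(p)+b_{k+1}v(p)\big)=\cD_F(b).
\]
Since $g$ is a demand, this contradicts \eqref{eq:slack}. The claim follows.

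Take $p_{-1},\dots,p_K$ as given by the claim. We show by induction on $k$ that $q_g(s_k)$ is defined and that $v(q_g(s_k))\ge v(p_k)$. This holds for $k=-1$ because $s_{-1}\le1$. If it holds for $k-1$, then
\[
u(p_k)\ge g(s_k)+\vep-v(p_{k-1})\ge g(s_k)+\vep-v(q_g(s_{k-1})).
\]
Thus $p_k$ satisfies \eqref{eq:greedy} at $s_k$, and the assertion holds for $k$.
\end{proof}

\subsection{The branching of $X$}

Take an integer $L\ge2$ and a real number $T\ge L$, both to be chosen later. Put
\[
I_j=((j-1)T,jT],\qquad\Delta=L+\frac{T\log L}{L}.
\]
In the rest of this section, constants in $O(\cdot)$ depend only on $E$, $F$, $A$ and $\gamma$.

Cut $\omega\in D^{\mathbb N}$ into consecutive blocks of length $L$. Let $p_{\omega,r}$ be the type of the $r$-th block, and let $\omega^{r,i}$ be the word formed by the $i$-th coordinates of that block. Define
\[
g_\omega(s)=\sum_{i=1}^d\frac{h_i\big(p_{\omega,\lceil s/(L\tau_i)\rceil}\big)}{\tau_i}.
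\]
This function is $O(1)$. It is a demand on every interval $(0,S]$. Indeed, substituting $s=x\tau_i$ in the $i$-th term and using Lemma \ref{lem:variational},
\[
\sum_sb(s)g_\omega(s)=\sum_x\sum_i\frac{b(x\tau_i)\,h_i(p_{\omega,\lceil x/L\rceil})}{\tau_i}\le\gamma^{-1}\cD_E(b).
\]

Let $\zeta_j(\omega)$ be the list of the words $\omega^{r,i}$ with $(r-1)L\tau_i<jT$. If $(r,i)$ occurs in this list, so does $(r,i')$ for every $i'<i$. Hence the restriction of $g_\omega$ to $(0,jT]$ depends only on $z=\zeta_j(\omega)$. We denote it by $g_z$.

\begin{lemma}\label{lem:symbolic}
Fix $j\ge1$ and a value of $\zeta_{j-1}$. As $z$ ranges over the values of $\zeta_j$ that extend it,
\[
\sum_z\exp\Big(-\int_{I_j}g_z\Big)\le e^{O(\Delta)}.
\]
\end{lemma}

\begin{proof}
Call $(r,i)$ new if it occurs in $\zeta_j$ but not in $\zeta_{j-1}$. There are $O(T/L)$ new pairs. The pair $(r,i)$ contributes $h_i(p_{\omega,r})/\tau_i$ to $g_\omega$ on the interval $((r-1)L\tau_i,rL\tau_i]$. For each $i$, all but at most one of the new intervals lie in $I_j$. Hence
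\[
\int_{I_j}g_\omega\ge\sum_{(r,i)\text{ new}}Lh_i(p_{\omega,r})-O(L).
\]
Now sum over the new words in order of decreasing $i$. By Lemma \ref{lem:types}(1), each of them contributes a factor of at most $(L+1)^{\#D}$.
\end{proof}

Points with different digits can be very close, so we cannot treat the values of $\zeta_j$ separately. We group the points of $X$ by chains instead. Put
\[
\rho_j=\frac{e^{-jT/\gamma}}{2A\,m_d^L}.
\]
For $j\ge1$, let $\cU_j$ be the partition of $X$ into classes of points joined by $\rho_j$-chains in $X$. Let $\cU_0=\{X\}$. Each $\cU_j$ is finite and refines $\cU_{j-1}$. For $j\ge1$, points in different members of $\cU_j$ are more than $\rho_j$ apart, and
\begin{equation}\label{eq:diam}
\diam U<m_d^{-L}e^{-jT/\gamma}\qquad(U\in\cU_j).
\end{equation}

For $U\in\cU_j$ we define $g_U$ on $(0,jT]$ by induction. On $(0,(j-1)T]$ it equals $g_V$, where $V\in\cU_{j-1}$ contains $U$. On $I_j$, let
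\[
g_U(s)=\min_{\omega\in\Pi^{-1}(U)}g_\omega(s).
\]
Then $g_U$ is a step function, and $g_U\le g_\omega$ on $(0,jT]$ for every $\omega\in\Pi^{-1}(U)$. Thus $g_U$ is a demand. Put $c(U)=\int_{I_j}g_U$. The next lemma is a form of Kraft's inequality.

\begin{lemma}\label{lem:kraft}
For every $j\ge1$ and $V\in\cU_{j-1}$,
\[
\sum_{U\in\cU_j,\ U\subset V}e^{-c(U)}\le e^{O(\Delta)}.
\]
\end{lemma}

\begin{proof}
The list $\zeta_j$ records the first $K_i=L\lceil jT/(L\tau_i)\rceil$ digits of the $i$-th coordinate, and
\begin{equation}\label{eq:sides}
m_d^{-L}e^{-jT/\gamma}\le m_i^{-K_i}\le e^{-jT/\gamma}.
\end{equation}
Let $U\in\cU_j$ and $\omega,\omega'\in\Pi^{-1}(U)$. Read these $K_i$ digits of $\omega$ and $\omega'$ as two integers in base $m_i$. By \eqref{eq:diam} and \eqref{eq:sides}, the integers differ by at most $1$. This has two consequences.

First, $\zeta_j$ takes at most $2^d$ values on $\Pi^{-1}(U)$.

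Second, for each $i$, either the two strings of $K_i$ digits are equal, or there is a position before which they agree and after which each is constant. Call a block exceptional if it contains one of these positions. There are at most $d$ exceptional blocks. Suppose that $(r,i)$ occurs in $\zeta_j$ and that the $r$-th block is not exceptional. For each $i'\le i$, the words $\omega^{r,i'}$ and $(\omega')^{r,i'}$ are then either equal or both constant. Constant coordinates do not affect entropy, so $h_i(p_{\omega,r})=h_i(p_{\omega',r})$. It follows that $g_\omega=g_{\omega'}$ on $(0,jT]$ outside a set of measure at most $d^2L\tau_d$.

The minimum defining $g_U$ is therefore taken over at most $2^d$ bounded functions, any two of which agree outside a set of measure $O(L)$. Choose a value $z(U)$ of $\zeta_j$ on $\Pi^{-1}(U)$. We obtain
\[
c(U)\ge\int_{I_j}g_{z(U)}-O(L).
\]
The points with a given value of $\zeta_j$ lie in a box with sides at most $e^{-jT/\gamma}$. Such a box meets at most $(1+2Am_d^L)^d=e^{O(L)}$ members of $\cU_j$. So the map $U\mapsto z(U)$ is at most $e^{O(L)}$-to-one. Finally, $\zeta_{j-1}$ takes at most $2^d$ values on $\Pi^{-1}(V)$, and every $z(U)$ with $U\subset V$ extends one of them. Lemma \ref{lem:symbolic} now gives the result.
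\end{proof}

\subsection{Construction of the embedding}

For $U\in\cU_j$, write $q_U=q_{g_U}$. Let $J_r=((r-1)L\sigma_1,rL\sigma_1]$. When $J_r\subset(0,jT]$, let $\bar q_{U,r}$ be the average of $q_U$ over $J_r$. Concavity of $h_i$ and a change of variables give
\begin{equation}\label{eq:jensen}
Lh_i(\bar q_{U,r})\ge\frac1{\sigma_1}\int_{J_r}h_i(q_U(s))\,ds=\int_{\lambda_iJ_r}\frac{h_i(q_U(s/\lambda_i))}{\sigma_i}\,ds.
\end{equation}
If $U\subset V\in\cU_{j-1}$ and $J_r\subset(0,(j-1)T]$, then $\bar q_{U,r}=\bar q_{V,r}$ by Lemma \ref{lem:rule}(1).

An \textbf{address of level $\boldsymbol j$} is a family $w$ of words $w^{r,i}\in\{0,\dots,n_i-1\}^L$, indexed by the pairs $(r,i)$ with $rL\sigma_i\le jT$. Let $Q(w)$ be the closed box of points in $[0,1]^{d'}$ whose $i$-th coordinate has a base $n_i$ expansion beginning with $w^{1,i}w^{2,i}\cdots$, for each $i$. Distinct addresses of level $j$ give distinct cells of one grid. The sides of these cells lie between $e^{-jT}$ and $n_{d'}^Le^{-jT}$.

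Fix the sets $W(q)\subset(D')^L$ of Lemma \ref{lem:types}(2). For $U\in\cU_j$, call an address $w$ of level $j$ \textbf{admissible for $\boldsymbol U$} if
\[
(w^{r,1},\dots,w^{r,i})\in W_i(\bar q_{U,r})\qquad\text{whenever }rL\sigma_i\le jT.
\]
An admissible address can be completed to a sequence in $(D')^{\mathbb N}$, so its box meets $F$.

\begin{lemma}\label{lem:supply}
Let $U\in\cU_j$ and $V\in\cU_{j-1}$, with $U\subset V$. Every address admissible for $V$ has at least $\exp(c(U)+\vep T-O(\Delta))$ extensions that are admissible for $U$.
\end{lemma}

\begin{proof}
The conditions imposed at level $j-1$ are the same for $U$ and for $V$. It remains to choose $w^{r,i}$ for the $O(T/L)$ pairs with $rL\sigma_i\in I_j$. Choose these words in order of increasing $i$. By Lemma \ref{lem:types}(2), the logarithm of the number of choices is at least
\[
\sum_{(r,i):\ rL\sigma_i\in I_j}Lh_i(\bar q_{U,r})-O(\Delta).
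\]
For each $i$, the corresponding intervals $\lambda_iJ_r$ cover $I_j$ except for a set of measure at most $L\sigma_i$. The integrand in \eqref{eq:jensen} is non-negative and $O(1)$. By \eqref{eq:jensen} and Lemma \ref{lem:rule}(2), the sum above is at least
\[
\int_{I_j}\sum_i\frac{h_i(q_U(s/\lambda_i))}{\sigma_i}\,ds-O(L)\ge c(U)+\vep T-O(L).
\]
The error term absorbs the interval $(0,1]$ when $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(2)}]
Let $C_0$ be a constant that is valid for the $O(\Delta)$ terms in both Lemma \ref{lem:kraft} and Lemma \ref{lem:supply}. We have $\Delta/T=L/T+(\log L)/L$. So we can choose first $L$ and then $T$ to ensure that
\begin{equation}\label{eq:choice}
\vep T\ge2C_0\Delta+d'\log3.
\end{equation}

We assign to every $U\in\cU_j$ an admissible address $w(U)$, starting with the empty address for $X\in\cU_0$. Suppose that $w(V)$ has been chosen for $V\in\cU_{j-1}$. List the members of $\cU_j$ inside $V$ as $U_1,U_2,\dots$, with $c(U_1)\le c(U_2)\le\cdots$. Lemma \ref{lem:kraft} gives $k\,e^{-c(U_k)}\le e^{C_0\Delta}$. By Lemma \ref{lem:supply} and \eqref{eq:choice}, the address $w(V)$ has at least $3^{d'}k$ extensions that are admissible for $U_k$. A grid cell meets at most $3^{d'}$ cells, counting itself. We can therefore choose these extensions $w(U_1),w(U_2),\dots$ one at a time, so that their boxes are pairwise disjoint. Disjoint cells of level $j$ are at distance at least $e^{-jT}$.

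For $x\in X$, let $U_j(x)\in\cU_j$ contain $x$. The boxes $Q(w(U_j(x)))$ are nested, their diameters tend to $0$, and each meets the compact set $F$. Their intersection is a single point $f(x)\in F$.

Let $x\ne y$, and let $j\ge1$ be the first index with $U_j(x)\ne U_j(y)$. Then
\[
\rho_j<|x-y|\le e^{-(j-1)T/\gamma},\qquad e^{-jT}\le|f(x)-f(y)|\le n_{d'}^L\,e^{-(j-1)T}.
\]
Thus $|x-y|^\gamma$ and $|f(x)-f(y)|$ are both comparable to $e^{-jT}$, with constants that do not depend on $j$. Hence $f$ is a $\gamma$-embedding.
\end{proof}

For Corollary \ref{cor:carpets}, note that when $\gamma>1$ a $\gamma$-embedding of a bounded set is Lipschitz and has a $1/\gamma$-H\"older inverse.

\begin{remark}
The threshold in Theorem \ref{thm:main}(2) is sharp even if $E$ is connected. Identify a word in $D^L$ with a digit for the bases $m_i^L$. Let $E_L\subset E$ be the sponge formed by the words in $D^L$ that end in one fixed letter. In every coordinate some digit is missing. So $E_L$ lies in a product of uniformly disconnected subsets of the line, and is itself uniformly disconnected. Using product measures in Lemma \ref{lem:variational} gives $\psi_{E_L}\ge(1-1/L)\psi_E$. If $\gamma<\kappa(E,F)$ and $L$ is large, then $E_L$ has no $\gamma$-embedding into $F$, by Theorem \ref{thm:main}(1).
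\end{remark}

\section{Example: Sofic Sets}

The criterion extends to the sofic sets of Kenyon--Peres \cite{KPsofic}. Take a finite directed graph whose edges are labelled by elements of $D$. Assume that, for some $k_0\ge1$, every ordered pair of vertices is joined by a path of length $k_0$. Let $\Omega\subset D^{\mathbb N}$ be the set of label sequences of infinite paths. We call $X=\Pi(\Omega)$ a \textbf{mixing sofic set}, and we assume that $\dim_HX>0$.

Let $\Omega_L$ be the set of words of length $L$ that occur in $\Omega$. Let $X_L^+$ be the sponge with bases $m_i^L$ and digit set $\Omega_L$. Conditional entropy is subadditive under concatenation of words. By Lemma \ref{lem:variational}, the sequence $L\psi_{X_L^+}(\boldsymbol t)$ is therefore subadditive, and we can define
\[
\psi_X(\boldsymbol t)=\lim_{L\to\infty}\psi_{X_L^+}(\boldsymbol t).
\]
When the numbers $t_i/\log m_i$ are positive and decreasing, this is a normalization of the weighted topological entropy of \cite{FH,Tsukamoto,Alibabaei}, although we do not need that fact. Define $\cD_X$, $\kappa$ and non-resonance as before. If $d=2$, define $\dim_{a,a'}X$ using $\varphi_X(a)=\psi_X(1,a)$.

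\begin{theorem}
Theorems \ref{thm:main} and \ref{thm:evaluation} hold for mixing sofic sets of positive dimension, with planar sofic sets in place of carpets.
\end{theorem}

\begin{proof}
Fix a vertex of the graph. For each $w\in\Omega_L$, choose a prefix and a suffix of length $k_0$ that turn $w$ into the label of a loop at this vertex. The resulting words form the digit set of a sponge $X_L^-$ with bases $m_i^{L+2k_0}$, and
\[
X_L^-\subset X\subset X_L^+.
\]
For any distribution on $\Omega_L$, adding the prefix and suffix changes the entropy of the first $i$ coordinate words by at most $2k_0\log\#D$. Hence $\psi_{X_L^-}\to\psi_X$ as well. All these functions have a common Lipschitz constant, so the convergence is uniform on the unit simplex. It follows that
\begin{equation}\label{eq:uniform}
\sup_b\frac{|\cD_{X_L^\pm}(b)-\cD_X(b)|}{\|b\|}\longrightarrow0\qquad(L\to\infty).
\end{equation}
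By the inclusions above and the monotonicity of dimension, \eqref{eq:dims} and \eqref{eq:bounds} pass to $X$. Monotonicity, homogeneity, subadditivity and the Lipschitz property pass to $\psi_X$. The proof of Theorem \ref{thm:evaluation} used nothing else, so it applies unchanged.

Let $Y$ be another mixing sofic set. By \eqref{eq:bounds} and \eqref{eq:uniform}, both $\kappa(X_L^-,Y_L^+)$ and $\kappa(X_L^+,Y_L^-)$ tend to $\kappa(X,Y)$. An embedding of $X$ into $Y$ restricts to an embedding of $X_L^-$ into $Y_L^+$, which gives part (1) of Theorem \ref{thm:main}. If $\gamma>\kappa(X,Y)$, then $\gamma>\kappa(X_L^+,Y_L^-)$ for large $L$. Taking powers of the bases does not affect resonance. So, under the hypothesis of part (2), every uniformly disconnected subset of $X\subset X_L^+$ has a $\gamma$-embedding into $Y_L^-\subset Y$.
\end{proof}

\end{document}
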